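# The Price of Convexity in Data-Driven Robust Optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Robust optimization replaces a chance constraint by a convex constraint that implies it. We determine how much this replacement must lose. For an arbitrary distribution and a convex constraint in $k$ variables whose violation events have finite VC dimension, we use data to build a convex region with a polynomial-size description. The region contains only decisions of risk at most $\epsilon$, and it contains every decision of risk at most $\epsilon/((1+\gamma)(k+1))$, for any fixed $\gamma>0$. No convex region, tractable or not, improves on the factor $k+1$. The result covers joint linear constraints, matrix inequalities and two-stage problems. Its dual form is a polyhedral uncertainty set in $\mathbb R^d$ whose support function lies between the Values at Risk at levels $\epsilon$ and $\epsilon/((1+\gamma)(d+1))$. We also show that such a set needs a number of observations quadratic in $d$. For $\epsilon\le 1/d$, the sample complexity is $\Theta(d^2\ln(1/\epsilon)/\epsilon)$.

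## 1. Introduction

Robust optimization makes an uncertain constraint safe and easy to solve. The usual objection is that it also rejects many decisions that would have been fine. How much of this conservatism is necessary?

Consider a constraint $x\in\mathcal X(\tilde u)$. Here $x\in\mathbb R^k$ is the decision, each $\mathcal X(u)$ is closed and convex, and $\tilde u\in\mathbb R^d$ has an unknown distribution $\mathbb P^*$ from which we have $N$ i.i.d. observations. The decisions that violate the constraint with probability at most $\epsilon$ form a set $\mathcal X_\epsilon$, which is usually non-convex. We seek a convex substitute $\mathcal C$ with three properties:

- **(P1)** $\mathcal C$ is *tractable*: it has an explicit description of polynomial size.
- **(P2)** $\mathcal C$ is *safe*: $\mathcal C\subseteq\mathcal X_\epsilon$.
- **(P3)** $\mathcal C$ is *conservative by at most a factor* $\kappa$: $\mathcal X_{\epsilon/\kappa}\subseteq\mathcal C$.

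Bertsimas, Gupta and Kallus (2014) obtain (P1) and (P2) from data by designing uncertainty sets. They want these sets to be as small as possible, but they give no bound of type (P3), and they leave the choice among sets to cross-validation. Such a bound matters because it covers all problems at once. Whatever the objective and the other constraints, optimizing over $\mathcal C$ returns a safe decision that is at least as good as every decision of risk at most $\epsilon/\kappa$.

We show that all three properties can be achieved for every distribution, with a factor $\kappa$ arbitrarily close to the limit imposed by convexity alone. Table 1 summarizes the results.

**Table 1.** Guarantees proved in this paper.

| Constraint | Description | $\kappa/(1+\gamma)$ | Observations |
|---|---|---|---|
| Linear in $\tilde u$ (uncertainty set) | Linear program | $d+1$ | $d^2/\epsilon$ |
| $m$ joint linear inequalities | Linear program | $k+1$ | $k^2\ln(2m)/\epsilon$ |
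| Matrix inequality of order $m$ | Semidefinite program | $k+1$ | $k^2\ln(2m)/\epsilon$ |
| Two-stage linear, $m$ rows | Linear program | $k+1$ | $k^2m/\epsilon$ |
| Any convex, decisions of $b$ bits | Convex program | $k+1$ | $kb/\epsilon$ |

*The last column is for fixed $\gamma$ and confidence level, and omits one logarithm of the dimension divided by $\epsilon$.*

Existing methods give up one of the three properties. Approximations based on Conditional Value at Risk (Nemirovski and Shapiro 2006) and on sampled constraints (Campi and Garatti 2008, Alamo et al. 2009) are tractable and safe, but they satisfy (P3) for no finite $\kappa$ (Remark 5). The empirical chance constraint (Luedtke and Ahmed 2008) has two-sided guarantees but is not convex. Other work reduces conservatism by calibrating a region of fixed shape or by adapting to one objective (Hong et al. 2021, Lam and Qian 2019, Mammarella et al. 2021). Lubin et al. (2015) measure approximations by a factor in $\epsilon$, as we do, for two-sided Gaussian constraints. For a single linear feasibility problem, removing infeasible subsystems approximates the least number of violations within $k+1$ (Amaldi and Kann 1998), but this produces a point and not a region. To our knowledge, no polynomial-size convex region was known to satisfy (P2) and (P3) for all distributions.

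The closest geometric work concerns convex hulls of random subsets. Soberón (2016) and Har-Peled and Zhou (2020) show that the hulls of random parts of a point set have a common point. Hayakawa et al. (2021) relate membership in a random hull to Tukey depth. Used in our construction, these bounds would give a factor quadratic in the dimension. Cherapanamjeri (2024), Dutta and Pisula (2026) and Hajiaghayi (2026) compute deep points and Tverberg partitions in polynomial time, again without describing a region.

We borrow three further ideas. The construction has the shape of the approximate threshold formula of Ajtai (1983). Turning a Boolean formula into a convex relaxation follows Balas (1998) and Fiorini et al. (2021). The random weights in our analysis come from precision sampling in streaming algorithms (Andoni et al. 2011, Jowhari et al. 2011).

Our contributions are as follows.

1. We give a polynomial-size formula in intersections and convex hulls that approximately counts the violated members of an arbitrary family of convex sets. Its error factor is within $1+\gamma$ of optimal (Theorem 1).
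2. We deduce that convex chance constraints have data-driven approximations satisfying (P1)–(P3) with $\kappa=(1+\gamma)(k+1)$ (Theorem 2).
3. We construct one polyhedral uncertainty set that has asymptotically optimal worst-case conservatism and needs no assumption on $\mathbb P^*$ (Theorem 3).
4. We prove that convexity also has a statistical price. Any procedure with polynomially bounded conservatism needs nearly $d^2/\epsilon$ observations, whereas about $d/\epsilon$ suffice without convexity (Theorem 4).

Section 2 collects the results we cite. Section 3 presents the construction, and Section 4 turns it into an uncertainty set. Section 5 gives the lower bounds on data, Section 6 gives applications, and Section 7 concludes. Proofs are in the appendix.

### 1.1. Notation and Setup

We write $[n]=\{1,\dots,n\}$, and $\hat u^1,\dots,\hat u^N$ for the data. We set $\operatorname{sgn}(z)=1$ if $z>0$ and $\operatorname{sgn}(z)=-1$ otherwise. All events are assumed measurable.

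It is convenient to work with constraints $x\in\mathcal K(\tilde u)$, where each $\mathcal K(u)\subseteq\mathbb R^D$ is a closed convex cone and $D\ge2$. A closed convex set in $\mathbb R^k$ is the slice $\{x:(x,1)\in\mathcal K\}$ of such a cone, with $D=k+1$. Put
$$\operatorname{Viol}(x)=\mathbb P^*(x\notin\mathcal K(\tilde u)),\qquad \mathcal X_\epsilon=\{x:\operatorname{Viol}(x)\le\epsilon\}.$$
A set $\mathcal C$ is *$(\epsilon,\kappa)$-tight* if $\mathcal X_{\epsilon/\kappa}\subseteq\mathcal C\subseteq\mathcal X_\epsilon$.

## 2. Background

### 2.1. Uncertainty Sets and Value at Risk

For $\mathcal U\subseteq\mathbb R^d$ and $v\in\mathbb R^d$, let
$$\delta^*(v\mid\mathcal U)=\sup_{u\in\mathcal U}v^Tu,\qquad \operatorname{VaR}_\epsilon(v)=\inf\{t:\mathbb P^*(v^T\tilde u>t)\le\epsilon\}.$$
Suppose $\mathcal U$ is nonempty, convex and compact, and $\delta^*(\cdot\mid\mathcal U)\ge\operatorname{VaR}_\epsilon$. Theorem 1 of Bertsimas et al. (2014) then says that, for every $f$ concave in $u$,
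$$f(u,x)\le0\ \ \forall u\in\mathcal U\quad\Longrightarrow\quad\mathbb P^*(f(\tilde u,x)\le0)\ge1-\epsilon. \tag{1}$$
We call an uncertainty set *$(\epsilon,\kappa)$-tight* if
$$\operatorname{VaR}_\epsilon(v)\le\delta^*(v\mid\mathcal U)\le\operatorname{VaR}_{\epsilon/\kappa}(v)\qquad\forall v\in\mathbb R^d. \tag{2}$$
Equivalently, $\{(v,t):\delta^*(v\mid\mathcal U)\le t\}$ is $(\epsilon,\kappa)$-tight for the constraint $v^T\tilde u\le t$.

### 2.2. Counting and Uniform Convergence

**Fact 1** (Sauer's lemma; Haussler 1995). *For $a_1,\dots,a_M\in\mathbb R^D$, the family $\{(\operatorname{sgn}(a_j^Ty))_j:y\in\mathbb R^D\}$ has VC dimension at most $D$. Any $\Sigma\subseteq\{\pm1\}^M$ of VC dimension at most $D$ has $|\Sigma|\le(M+1)^D$. For $0<\delta<1$, it has a subset $\Sigma_0$ of size at most $(30/\delta)^D$ such that every member of $\Sigma$ is within Hamming distance $\delta M$ of $\Sigma_0$.*

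**Fact 2** (Warren 1968, Alon 1995; Björner et al. 1999). *If $s\ge n$, then $s$ real polynomials of degree at most $g$ in $n$ variables take at most $(8egs/n)^n$ sign patterns in $\{-,0,+\}^s$. The signs of the minors of a matrix $A$ determine the set of sign patterns of the vectors $Ay$.*

**Fact 3** (Boucheron et al. 2005, Theorem 5.1). *Let a class of events have VC dimension at most $\Delta\le N$, and put $h=\Delta\ln(2eN/\Delta)+\ln(16/\alpha)$. With probability at least $1-\alpha/2$, the true probability $p$ and the empirical frequency $\hat p$ of every event in the class satisfy*
$$p-\hat p\le2\sqrt{ph/N},\qquad \hat p-p\le2\sqrt{\hat ph/N}.$$

## 3. Designing Tight Safe Approximations

### 3.1. The Limit Imposed by Convexity

The benchmark is an elementary consequence of Carathéodory's theorem.

**Proposition 1.** *Let $0<\epsilon<1$.*

*a) The convex cone generated by $\mathcal X_{\epsilon/D}$ is contained in $\mathcal X_\epsilon$.*

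*b) For every $\kappa<D$ there is a distribution for which the constraint $\tilde u^Tx\le0$ in $\mathbb R^D$ has no $(\epsilon,\kappa)$-tight convex set. This remains true within the hyperplane $\sum_ix_i=1$.*

Thus the best worst-case factor is $k+1$ for convex constraints in $k$ variables, and it is at least $d$ for uncertainty sets. The cone in part a) does not settle (P1). For uncertainty sets it corresponds to a Tukey depth region, and computing depth is NP-hard (Johnson and Preparata 1978).

### 3.2. The Construction

Given closed convex cones $\mathcal K_1,\dots,\mathcal K_N\subseteq\mathbb R^D$, let $\nu(x)=|\{j:x\notin\mathcal K_j\}|$. We want a convex relaxation of the condition $\nu(x)\le r$.

> **Algorithm 1.** *Input:* $N\ge D$, a budget $r>0$, and an accuracy $\gamma\in(0,1]$.
>
> 1. With $c(\gamma)$ from Theorem 1, set
> $$\eta=\gamma/20,\quad L=\lceil N^{c(\gamma)}\rceil,\quad T=\lceil5ND^2\ln(2N)\rceil,\quad \lambda=\frac{(1-\eta)\ln L}{r}.$$
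> 2. For $\tau\in[T]$ and $l\in[L]$, form $S_{\tau l}\subseteq[N]$ by including each index independently with probability $1-e^{-\lambda}$.

The sets $S_{\tau l}$ define the convex cone
$$\hat{\mathcal K}=\bigcap_{\tau=1}^T\ \sum_{l=1}^L\ \bigcap_{j\in S_{\tau l}}\mathcal K_j, \tag{3}$$
where the sum is a Minkowski sum and an empty intersection is $\mathbb R^D$.

**Theorem 1.** *For every $\gamma\in(0,1]$ there is a constant $c(\gamma)$ with the following property. With probability at least $1-e^{-N}$, the sets drawn by Algorithm 1 satisfy*
$$\{x:\nu(x)\le r\}\ \subseteq\ \hat{\mathcal K}\ \subseteq\ \{x:\nu(x)<(1+\gamma)Dr\}$$
*simultaneously for all families of closed convex cones $\mathcal K_1,\dots,\mathcal K_N\subseteq\mathbb R^D$.*

**Remark 1.** A point $x$ lies in $\hat{\mathcal K}$ exactly when there are vectors $x_{\tau l}$ with
$$x=\sum_lx_{\tau l}\quad\forall\tau,\qquad x_{\tau l}\in\mathcal K_j\quad\forall\tau,\ l,\ j\in S_{\tau l}. \tag{4}$$
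This system has polynomially many copies of the scenario constraints and no integer variables. If the cones have linear, second-order cone or semidefinite representations, so does $\hat{\mathcal K}$.

**Remark 2.** The second inclusion is the difficult one. Suppose $x=x_1+\dots+x_D$ violates $M$ constraints. Each of them is violated by some term $x_l$, and so is absent from the subset that defines $x_l$. For a fixed assignment of constraints to terms, this has probability $e^{-\lambda M}$. But the terms involve $D^2$ real parameters, too many for a union bound.

We recover almost all of the assignment from the signs of $O(\ln N)$ random linear combinations of the terms. Each combination is needed only to constant accuracy, which takes $O(D)$ bits. The total is small next to the $D\ln L$ needed to choose $D$ of the $L$ subsets, and that last count gives the sharp constant.

### 3.3. The Probabilistic Guarantee

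**Theorem 2.** *Let $\mathcal G\subseteq\mathbb R^D$, and suppose the events $\{u:x\notin\mathcal K(u)\}$, $x\in\mathcal G$, have VC dimension at most $\Delta$, where $\Delta\ge1$. Fix $\gamma\in(0,1]$, $\epsilon\in(0,1)$ and $\alpha\in(0,1/2]$, and put $\kappa=(1+\gamma)D$. Suppose*
$$N\ge C_\gamma\frac D\epsilon\Big(\Delta\ln\frac D\epsilon+\ln\frac1\alpha\Big), \tag{5}$$
*where $C_\gamma$ depends only on $\gamma$. Run Algorithm 1 with accuracy $\gamma/8$ and budget $r=\lfloor N\epsilon/((1-\gamma/8)\kappa)\rfloor$, and form $\hat{\mathcal K}$ from $\mathcal K_j=\mathcal K(\hat u^j)$. Then, with probability at least $1-\alpha$, every $x\in\mathcal G$ satisfies*
$$\operatorname{Viol}(x)\le\epsilon/\kappa\quad\Longrightarrow\quad x\in\hat{\mathcal K}\quad\Longrightarrow\quad\operatorname{Viol}(x)\le\epsilon.$$

**Remark 3.** The complexity of the constraint affects the sample size but not $\kappa$. If $\mathcal G$ consists of the decisions that can be written with $b$ bits, then $\Delta\le b$ for every convex constraint. Section 6 bounds $\Delta$ for $\mathcal G=\mathbb R^D$ in the standard cases.

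**Remark 4.** If $\mathcal C'$ is any other safe region at level $\epsilon'$, then $\hat{\mathcal K}+\mathcal C'$ is safe at level $\epsilon+\epsilon'$ (take $\mathcal G=\mathbb R^D$). One can therefore add the guarantee (P3) to any existing method, at the cost of splitting the risk level.

## 4. Uncertainty Sets for Arbitrary Distributions

We now apply Theorem 2 to the constraint $v^T\tilde u\le t$ in the variables $(v,t)$, so that $D=\Delta=d+1$. The dual of (3) is
$$\mathcal U_\epsilon=\operatorname{conv}\bigcup_{\tau=1}^T\ \bigcap_{l=1}^L\operatorname{conv}\{\hat u^j:j\in S_{\tau l}\}. \tag{6}$$

**Theorem 3.** *Let $\mathbb P^*$ be any distribution on $\mathbb R^d$, and suppose (5) holds with $D=\Delta=d+1$. With probability at least $1-\alpha$, the set $\mathcal U_\epsilon$ is a nonempty polytope and*
$$\operatorname{VaR}_\epsilon(v)\le\delta^*(v\mid\mathcal U_\epsilon)\le\operatorname{VaR}_{\epsilon/((1+\gamma)(d+1))}(v)\qquad\forall v\in\mathbb R^d.$$
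*In particular, $\mathcal U_\epsilon$ implies the guarantee (1). Moreover, $\delta^*(v\mid\mathcal U_\epsilon)\le t$ if and only if the following linear system is feasible:*
$$\sum_l(v_{\tau l},t_{\tau l})=(v,t)\quad\forall\tau,\qquad v_{\tau l}^T\hat u^j\le t_{\tau l}\quad\forall\tau,\ l,\ j\in S_{\tau l}. \tag{7}$$

**Remark 5.** The standard sets satisfy (2) for no finite $\kappa$ over all distributions. Let $\tilde u$ equal $1$ with probability $\epsilon/\kappa$ and $0$ otherwise. Then $\operatorname{VaR}_{\epsilon/\kappa}(1)=0$, while the Conditional Value at Risk is positive. Hence every set whose support function dominates it fails. Next, let $\tilde u$ be uniform on the unit circle. The convex hull of the data has support value $1$ in the direction of a data point, and this exceeds the Value at Risk at every positive level.

**Remark 6.** The factor multiplies the risk level, and its effect on the size of the set can be mild. For standard Gaussian data, (2) places $\mathcal U_\epsilon$ inside the ball of radius $\sqrt{2\ln(\kappa/\epsilon)}$. The best possible set is a ball of radius about $\sqrt{2\ln(1/\epsilon)}$ for small $\epsilon$, and a typical observation has norm about $\sqrt d$.

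## 5. How Much Data Is Needed

Theorem 3 uses about $d^2/\epsilon$ observations. By Fact 3, the non-convex empirical chance constraint is already $(\epsilon,2)$-tight with $O(d\ln(2/\epsilon)/\epsilon)$ observations at fixed confidence. The extra factor $d$ cannot be removed.

**Theorem 4.** *Consider the constraint $\tilde u^Tx\le0$ in $\mathbb R^d$, and let $\epsilon\le1/8$. Take any procedure, possibly randomized and of unlimited running time, that maps $N$ observations to a convex set. In each case below there is a finitely supported $\mathbb P^*$ for which the output is $(\epsilon,\kappa)$-tight with probability less than $1/2$.*

*a) $d\ge d_0$, $\ d\le\kappa\le\exp(d^{1/3})$, and $N\le c_0\dfrac{d^2}{\epsilon\ln^2(2\kappa/d)}$.*

*b) $A\ge1$, $\ d\ge d_A$, $\ \kappa\le Ad$, and $N\le c_A\dfrac{d^2\ln(1/\epsilon)}{\epsilon}$.*

*Here $c_0,d_0>0$ are absolute constants, and $c_A,d_A>0$ depend only on $A$.*

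**Remark 7.** The theorem applies to uncertainty sets, since (2) makes the convex set $\{x:\delta^*(x\mid\mathcal U)\le0\}$ tight. Let $\epsilon\le1/d$ and $e^{-d}\le\alpha\le1/2$. Theorems 3 and 4 then show that the sample complexity of conservatism $(1+\gamma)(d+1)$ is
$$\Theta\big(d^2\ln(1/\epsilon)/\epsilon\big).$$
For $1/d<\epsilon\le1/8$, the bounds differ by at most a factor $O(\ln d)$. Part a) shows that accepting any polynomial $\kappa$ saves only logarithmic factors.

## 6. Applications

### 6.1. Portfolio Management

Let $\tilde u$ be a vector of returns, and let $Q_\epsilon(x)=-\operatorname{VaR}_\epsilon(-x)$ be the $\epsilon$-worst-case return of portfolio $x$. Suppose $x^*$ maximizes $\min_{u\in\mathcal U_\epsilon}u^Tx$ over a set $\mathcal Z$, with optimal value $z^*$. On the event of Theorem 3,
$$Q_\epsilon(x^*)\ \ge\ z^*\ \ge\ \sup_{x\in\mathcal Z}Q_{\epsilon/\kappa}(x).$$
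No moment or tail condition is needed, and $\mathcal Z$ may be chosen after seeing the data. For polyhedral $\mathcal Z$, the problem is one linear program.

### 6.2. Multiple Constraints and Recourse

Any number of individual bi-affine chance constraints can share the set $\mathcal U_\epsilon$, with no change in $\kappa$, $\alpha$ or $N$. Constraints that must hold jointly are handled by Theorem 2, with $D=k+1$ and coefficients that depend arbitrarily on $u$.

- For $m$ linear inequalities, $n$ scenarios give $nm$ linear polynomials in $x$. Fact 2 yields $\Delta=O(k\ln(2m))$. The factor $\kappa$ does not depend on $m$, so nothing is lost by splitting $\epsilon$ among the rows.
- A symmetric matrix of order $m$ is positive semidefinite exactly when the $m$ elementary symmetric functions of its eigenvalues are nonnegative. These are polynomials of degree at most $m$ in its entries, so again $\Delta=O(k\ln(2m))$.
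- Consider the two-stage constraint $\exists y:\ A(u)x+B(u)y\le b(u)$ with $m$ rows. Eliminating $y$ leaves at most $2^m$ inequalities, so $\Delta=O(km)$. The elimination is used only in the analysis. System (4) keeps one copy of $y$ for each scenario constraint, so the recourse is fully adaptive.

## 7. Conclusions

Requiring a safe approximation to be convex costs a factor of the dimension in the risk level. For uncertainty sets, it costs another such factor in the amount of data. Requiring tractability as well costs only an additional factor $1+\gamma$ in the risk level.

These are worst-case statements, and particular distributions can admit much smaller factors. The exponent $c(\gamma)$ produced by our proof is large, so we do not claim that the formulation is practical as it stands. Finding a small formulation with the same guarantee, and closing the logarithmic gap in Remark 7, remain open.

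---

# Appendix

## EC.1. Omitted Proofs

### EC.1.1. Proof of Proposition 1

a) A point $x$ of the cone is a nonnegative combination of at most $D$ points of $\mathcal X_{\epsilon/D}$. Any scenario that excludes $x$ excludes one of these points. Apply the union bound.

b) Let $p=\min(\epsilon/\kappa,1/D)$. Let $\tilde u$ equal each unit vector $e_i$ with probability $p$, and $0$ otherwise. Each decision $x=e_i$ has risk $p\le\epsilon/\kappa$. Their average has risk $Dp>\epsilon$. ∎

### EC.1.2. Proof of Theorem 1

We need two lemmas. The first finds a positive coordinate of a vector from the signs of a few random measurements.

**Lemma EC.1.** *Let $z\in\mathbb R^D$ satisfy $\sum_lz_l>0$. Let $W_1,\dots,W_D$ have $\mathbb P(W_l>w)=1/w$ for $w\ge1$, and let $\xi_{bl}$, $b\in[B]$, $l\in[D]$, be uniform signs, all independent. Put*
$$\sigma^b=\operatorname{sgn}\Big(\sum_l\xi_{bl}W_lz_l\Big),\qquad s(l)=\frac1B\sum_b\xi_{bl}\sigma^b.$$
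*Then $\mathbb P(\max_ls(l)\ge3/4)\ge1/160$. If $z_l\le0$, then $\mathbb P(s(l)\ge1/4)\le e^{-B/32}$.*

*Proof.* Write $H_{bl}=\sum_{i\ne l}\xi_{bi}W_iz_i$. Given $W$, the terms $\xi_{bl}\sigma^b$ are independent over $b$ and have mean
$$\tfrac12\,\mathbb E\big[\operatorname{sgn}(H_{bl}+W_lz_l)-\operatorname{sgn}(H_{bl}-W_lz_l)\mid W\big].$$
This is nonpositive when $z_l\le0$. Hoeffding's inequality gives the second claim.

For the first claim, scale so that $\|z\|_1=1$. The positive coordinates then sum to more than $1/2$. For each $i$,
$$\mathbb P(W_i|z_i|>4)=|z_i|/4,\qquad \mathbb E\big[W_i^2z_i^2;\ W_i|z_i|\le4\big]\le4|z_i|.$$
By the union bound and Markov's inequality, $Q_l=\sum_{i\ne l}W_i^2z_i^2$ is at most $16$ with probability at least $1/2$.

The events $A_l=\{W_lz_l>20,\ Q_l\le16\}$ are disjoint. Since $Q_l$ is independent of $W_l$, we have $\mathbb P(A_l)\ge z_l/40$ when $z_l>0$. So one of these events occurs with probability at least $1/80$.

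Condition on a value of $W$ in $A_l$. By Chebyshev's inequality, $|H_{bl}|\ge20$ has probability at most $1/25$. Otherwise $\xi_{bl}\sigma^b=1$. Hence $\mathbb E[1-s(l)]\le2/25$. Since $1-s(l)\ge0$, Markov's inequality gives $s(l)\ge3/4$ with probability at least $1/2$. ∎

For the second lemma, fix $0<\eta<1/4$ and $N\ge D\ge2$, and put
$$R=\lceil160\ln(4/\eta)\rceil,\qquad B=\lceil32\ln(4RND)\rceil,\qquad \delta=\eta^{8R+1}.$$
A *type* is a pair $(V,\Sigma)$, where $V\subseteq[N]$ and
$$\Sigma=\{(\operatorname{sgn}(a_j^Ty))_{j\in V}:y\in\mathbb R^D\}$$
for some nonzero vectors $a_j\in\mathbb R^D$, $j\in V$. Fix a type, and write $M=|V|$.

A *code* is an array $\xi\in\{\pm1\}^{R\times B\times D}$. A *transcript* is an array $\sigma=(\sigma^{\rho b})_{\rho\in[R],\,b\in[B]}$ of members of $\Sigma$. Together they define scores
$$s_j^\sigma(l)=\max_{\rho\in[R]}\frac1B\sum_b\xi_{\rho bl}\,\sigma_j^{\rho b},\qquad j\in V,\ l\in[D].$$
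A tuple $(S_1,\dots,S_D)$ of subsets of $[N]$ *fits* the code $\xi$ if some transcript $\sigma$ satisfies:

- (i) $\max_ls_j^\sigma(l)\ge3/4$ for all but at most $\eta M$ indices $j\in V$;
- (ii) $s_j^\sigma(l)<1/4$ whenever $j\in S_l\cap V$.

The tuple is *suspect* if it fits at least half of all codes. This property depends on the vectors $a_j$ only through their type.

**Lemma EC.2.**

*a) Suppose there are $x_1,\dots,x_D\in\mathbb R^D$ with $\sum_la_j^Tx_l>0$ for all $j\in V$, and $a_j^Tx_l\le0$ for all $j\in S_l\cap V$. Then $(S_1,\dots,S_D)$ is suspect.*

*b) Suppose each index belongs to each $S_l$ independently with probability $1-e^{-\lambda}$. Then the tuple is suspect with probability at most $N^{c_1D}e^{-(1-4\eta)\lambda M}$, where $c_1$ depends only on $\eta$.*

*Proof.* a) Draw $\xi$ uniformly, and draw independent weights $W_{\rho l}$ as in Lemma EC.1. Let $\sigma^{\rho b}\in\Sigma$ be the sign vector produced by $y=\sum_l\xi_{\rho bl}W_{\rho l}x_l$. For each $j$ and $\rho$, Lemma EC.1 applies with $z_l=a_j^Tx_l$.

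The $R$ trials are independent. So a given $j$ has $\max_ls^\sigma_j(l)<3/4$ with probability at most $(1-1/160)^R\le\eta/4$. By Markov's inequality, (i) fails with probability at most $1/4$. By the union bound, (ii) fails with probability at most $RNDe^{-B/32}\le1/4$. Thus both hold with probability at least $1/2$, and at least half of the codes are fitted.

b) By Markov's inequality, the probability of being suspect is at most twice the largest probability of fitting a fixed code. Fix a code $\xi$. Realize the subsets as $S_l=\{j:P_{jl}\ge1\}$, where the $P_{jl}$ are independent Poisson variables of mean $\lambda$.

Take $\Sigma_0$ from Fact 1. For each $\omega\in\Sigma$, fix a representative $\bar\omega\in\Sigma_0$ such that the set $E(\omega)=\{j:\omega_j\ne\bar\omega_j\}$ has at most $\delta M$ elements.

For each transcript $\bar\sigma$ with entries in $\Sigma_0$, define
$$G=\{j\in V:\max_ls_j^{\bar\sigma}(l)\ge1/2\},$$
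and for $j\in G$ let $\pi(j)$ be the least maximizing $l$. Both $G$ and $\pi$ depend only on $\xi$ and $\bar\sigma$. The variables $Z_j=P_{j,\pi(j)}$, $j\in G$, are therefore independent and Poisson with mean $\lambda$. Write $Z(F)=\sum_{j\in F\cap G}Z_j$.

Suppose the tuple fits $\xi$ through a transcript $\sigma$. Let $\bar\sigma$ be the array of its representatives, and put
$$\theta_j=\frac1B\big|\{(\rho,b):j\in E(\sigma^{\rho b})\}\big|.$$
Then $|s_j^\sigma(l)-s_j^{\bar\sigma}(l)|\le2\theta_j$ for all $l$, and $\sum_j\theta_j\le R\delta M$. At most $8R\delta M\le\eta M$ indices have $\theta_j>1/8$. Together with (i), this gives
$$|G|\ge(1-2\eta)M. \tag{EC.1}$$

If $j\in G$ and $Z_j\ge1$, then $j\in S_{\pi(j)}$. By (ii), $s^\sigma_j(\pi(j))<1/4$, whereas $s^{\bar\sigma}_j(\pi(j))\ge1/2$. So $\theta_j>1/8$. It follows that
$$Z(G)\le8\sum_{j\in G}Z_j\theta_j=\frac8B\sum_{\rho,b}Z(E(\sigma^{\rho b})).$$
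The last sum has $RB$ terms. Hence a single $\omega\in\Sigma$ satisfies
$$Z(G)\le8R\,Z(E(\omega)). \tag{EC.2}$$

Now fix any $\bar\sigma$ satisfying (EC.1) and any $\omega\in\Sigma$, and write $E=E(\omega)$. A Poisson variable $Z$ of mean $\lambda$ has $\mathbb E\,a^Z=e^{\lambda(a-1)}$. So (EC.2) has probability at most
$$\begin{aligned}
\mathbb E\,\eta^{Z(G)-8RZ(E)}
&=\exp\Big(-\lambda(1-\eta)|G|+\lambda(\eta^{1-8R}-\eta)|G\cap E|\Big)\\
&\le\exp\Big(-\lambda M\big[(1-\eta)(1-2\eta)-\delta\eta^{-8R}\big]\Big)\\
&\le e^{-(1-4\eta)\lambda M}.
\end{aligned}$$
There are at most $(30/\delta)^{DRB}(N+1)^D$ pairs $(\bar\sigma,\omega)$. The numbers $R$ and $\delta$ depend only on $\eta$, and $B=O_\eta(\ln N)$. So twice this count is at most $N^{c_1D}$. ∎

*Proof of Theorem 1.* Let $\eta=\gamma/20$. Choose $c(\gamma)\ge2(c_1+1)/\gamma$ large enough that $L^\eta\ge2N+\ln(2T)$ for all $N\ge D\ge2$. This is possible because $T$ is bounded by a fixed power of $N$.

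*First inclusion.* Fix $\tau$ and a set $V\subseteq[N]$ with $|V|\le r$. A given $S_{\tau l}$ avoids $V$ with probability $e^{-\lambda|V|}\ge L^{-(1-\eta)}$. So all $L$ subsets meet $V$ with probability at most $\exp(-L^\eta)$. The probability that this happens for some $\tau$ and $V$ is at most
$$T2^N\exp(-L^\eta)\le e^{-N}/2.$$
Outside this event, take any family of cones and any $x$ with $\nu(x)\le r$. For each $\tau$, some $S_{\tau l}$ avoids all the constraints that $x$ violates. Setting $x_{\tau l}=x$ for this $l$, and the other terms to zero, solves (4).

*Counting types.* Given a type, let $A$ be the $N\times D$ matrix with rows $a_j^T$ for $j\in V$ and zero rows elsewhere. By Fact 2, the signs of the minors of $A$ determine the type. The minors are at most $(2N)^D$ polynomials of degree at most $D$ in $ND$ variables, and there are at least $ND$ of them. As in Goodman and Pollack (1986), the number of types is therefore at most
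$$\big(8e(2N)^D\big)^{ND}\le\exp\big(4ND^2\ln(2N)\big).$$

*Second inclusion.* Call a type *large* if $|V|\ge(1+\gamma)Dr$. For a large type,
$$(1-4\eta)\lambda|V|\ge(1-5\eta)(1+\gamma)D\ln L\ge(1+\gamma/2)D\ln L.$$
Say that round $\tau$ *rejects* the type if no tuple $(S_{\tau l_1},\dots,S_{\tau l_D})$ with $l_1<\dots<l_D$ is suspect. By Lemma EC.2b), a round fails to reject a given large type with probability at most
$$L^D\,N^{c_1D}\,L^{-(1+\gamma/2)D}\le N^{-D}\le1/e.$$
The rounds are independent. So the probability that some large type is rejected in no round is at most
$$\exp\big(4ND^2\ln(2N)-T\big)\le e^{-N}/2.$$

Suppose every large type is rejected in some round. Take any family of cones and any $x$ with $\nu(x)\ge(1+\gamma)Dr$. Let $V=\{j:x\notin\mathcal K_j\}$. For each $j\in V$, separation gives a vector $a_j$ with $a_j^Tx>0$ and $a_j^Ty\le0$ for all $y\in\mathcal K_j$. These vectors have a large type. Let $\tau$ be a round that rejects it.

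If $x\in\hat{\mathcal K}$, then $x\in\sum_l\bigcap_{j\in S_{\tau l}}\mathcal K_j$. By Carathéodory's theorem for cones, padding with zeros if necessary, we can write
$$x=x_1+\dots+x_D,\qquad x_i\in\bigcap_{j\in S_{\tau l_i}}\mathcal K_j,\qquad l_1<\dots<l_D.$$
These vectors satisfy the hypothesis of Lemma EC.2a). The tuple is therefore suspect, which contradicts the choice of $\tau$. Hence $x\notin\hat{\mathcal K}$.

Neither exceptional event depends on the cones, and their probabilities sum to at most $e^{-N}$. ∎

### EC.1.3. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Put $\beta=\gamma/8$ and $\epsilon'=\epsilon/\kappa$, and let $h$ be as in Fact 3. If $C_\gamma$ is large enough, (5) implies
$$h/N\le\beta^2\epsilon'/4,\qquad N\ge\max(D,\Delta),\qquad r\ge1,\qquad e^{-N}\le\alpha/2.$$
With probability at least $1-\alpha$, the conclusions of Fact 3 and Theorem 1 both hold. Fix $x\in\mathcal G$, and write $p=\operatorname{Viol}(x)$ and $\hat p=\nu(x)/N$. By Fact 3,
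$$\hat p\ge\epsilon'\ \Longrightarrow\ p\ge(1-\beta)\hat p,\qquad\qquad p\ge\epsilon'\ \Longrightarrow\ \hat p\ge(1-\beta)p.$$

If $p\le\epsilon'$, the first implication gives $\hat p\le\epsilon'/(1-\beta)$. Since $\nu(x)$ is an integer, $\nu(x)\le r$, and so $x\in\hat{\mathcal K}$.

If $x\in\hat{\mathcal K}$, then
$$\hat p<\frac{(1+\beta)Dr}{N}\le\frac{(1+\beta)\,\epsilon}{(1-\beta)(1+\gamma)}\le(1-\beta)\epsilon.$$
The last step uses $(1-\beta)^2(1+\gamma)\ge1+\gamma/2$. The second implication now gives $p\le\epsilon$. ∎

*Proof of Theorem 3.* Let $\mathcal K(u)=\{(v,t):v^Tu\le t\}$. For $S\subseteq[N]$, the cone $\bigcap_{j\in S}\mathcal K_j$ is the polar of the cone $C(S)$ generated by the vectors $(\hat u^j,-1)$, $j\in S$.

For polyhedral cones, the sum of the polars is the polar of the intersection. Moreover, $\bigcap_lC(S_{\tau l})$ is generated by the vectors $(u,-1)$ with $u\in\bigcap_l\operatorname{conv}\{\hat u^j:j\in S_{\tau l}\}$. Intersecting the polars over $\tau$ gives
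$$\hat{\mathcal K}=\{(v,t):\delta^*(v\mid\mathcal U_\epsilon)\le t\},$$
and (4) becomes (7).

Open halfspaces in $\mathbb R^d$ have VC dimension $d+1$. So, by Theorem 2, $\hat{\mathcal K}$ is $(\epsilon,\kappa)$-tight with probability at least $1-\alpha$, and this is (2). On that event $(0,-1)\notin\hat{\mathcal K}$, because this point has risk $1$. Hence $\mathcal U_\epsilon$ is nonempty, and (1) applies. ∎

### EC.1.4. Proof of Theorem 4

We draw $\mathbb P^*$ at random and bound the average probability of success. Terms $o(1)$ tend to zero as $d\to\infty$, uniformly in $\epsilon$ and $\kappa$, with $A$ fixed. Both parts use the following lemma.

**Lemma EC.3.** *Let $v_{w,i}\in\mathbb R^d$ be fixed vectors indexed by $w\in[q]^J$ and $i\in[n]$, and put $\bar v_w=\frac1n\sum_iv_{w,i}$. Let $\beta>0$ be fixed, and suppose $\ln(7n)=o(J)$. Assume the following.*

*(L1) With probability $1-o(1)$, at least a fraction $1/7$ of all $w$ have $\operatorname{Viol}(\bar v_w)>\epsilon$.*

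*(L2) For all samples outside an event of probability $o(1)$, and for each $i$, there is a random $w^i$ that is uniform on $[q]^J$ given the sample. With conditional probability at least $1-\beta$, every $w$ within Hamming distance $\beta J$ of $w^i$ has $\operatorname{Viol}(v_{w,i})\le\epsilon/\kappa$.*

*Then any procedure outputs an $(\epsilon,\kappa)$-tight convex set with probability at most $\beta+o(1)$.*

*Proof.* Let $\mathcal C$ be the output, and let $F_i=\{w:v_{w,i}\notin\mathcal C\}$. If $\mathcal C$ is safe and $\operatorname{Viol}(\bar v_w)>\epsilon$, then convexity puts $w$ in some $F_i$. By (L1), apart from probability $o(1)$, success therefore requires that the largest $F_i$ have density at least $1/(7n)$.

Condition on a sample allowed by (L2) and on the internal randomness of the procedure. These determine the sets $F_i$. Suppose some $F_i$ has density at least $1/(7n)$, and let $\mu$ be the expected Hamming distance from $w^i$ to $F_i$. The bounded differences inequality gives $1/(7n)\le e^{-2\mu^2/J}$, so $\mu=o(J)$.

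By Markov's inequality and (L2), with probability $1-\beta-o(1)$ some $w\in F_i$ has $\operatorname{Viol}(v_{w,i})\le\epsilon/\kappa$. Since $v_{w,i}\notin\mathcal C$, the output is not tight. ∎

We use two elementary facts. A $[0,1]$-valued variable with mean at least $1/4$ exceeds $1/8$ with probability at least $1/7$. A binomial variable with mean at most $a/6$ is at least $a$ with probability at most $2^{-a}$.

*Proof of part a).* Put
$$n=\lfloor d/2\rfloor,\qquad q=\lceil\log_2(8\kappa/n)\rceil,\qquad J=\lfloor d/(2q)\rfloor,\qquad \beta=1/4.$$
Then $q\ge4$, $q=O(\ln(2\kappa/d))$ and $J/q=\Omega(d^{1/3})$. Use $n$ coordinates indexed by *rows* $i\in[n]$, and $Jq$ coordinates indexed by pairs $(b,s)\in[J]\times[q]$. Any remaining coordinates are zero.

Draw a hidden array $Y\in[q]^{n\times J}$ uniformly. Given $Y$, let $\tilde u=0$ with probability $1-8\epsilon$. Otherwise, choose a row $i$ and blocks $b_1,\dots,b_q\in[J]$, independently and uniformly. Let $\tilde u$ be the indicator vector of the coordinate $i$ and the coordinates $(b_1,Y_{ib_1}),\dots,(b_q,Y_{ib_q})$.

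Define
$$v_{w,i}^Tu=u_i-\sum_bu_{(b,w_b)}.$$
Let $f_i(w)$ be the fraction of blocks $b$ with $w_b=Y_{ib}$. The decision $v_{w,i}$ is violated exactly when row $i$ is drawn and no chosen block has $w_b=Y_{ib}$. The decision $\bar v_w$ is violated exactly when this happens for some row. Hence
$$\operatorname{Viol}(v_{w,i})=\frac{8\epsilon}n(1-f_i(w))^q,\qquad \operatorname{Viol}(\bar v_w)=\sum_i\operatorname{Viol}(v_{w,i}).$$
For uniform $w$, Jensen's inequality gives $\mathbb E(1-f_i(w))^q\ge(1-1/q)^q\ge1/4$. The first elementary fact, applied to $\operatorname{Viol}(\bar v_w)/(8\epsilon)$, proves (L1).

For small enough $c_0$, the hypothesis implies $N\le nJ/(192q\epsilon)$. Each row then has at most $J/(24q)$ observations in expectation. Except with probability $n2^{-J/(4q)}=o(1)$, every row has at most $J/(4q)$ observations. In that case at most $J/4$ entries of each row of $Y$ are revealed.

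Given the sample, the unrevealed entries of $Y$ are independent and uniform. Set $w^i_b=Y_{ib}$ when this entry is unrevealed, and draw $w^i_b$ uniformly otherwise. Then $w^i$ is conditionally uniform, and $f_i(w^i)\ge3/4$. Every $w$ within distance $J/4$ of $w^i$ has $f_i(w)\ge1/2$, so
$$\operatorname{Viol}(v_{w,i})\le\frac{8\epsilon}{n}\,2^{-q}\le\frac\epsilon\kappa.$$
This proves (L2). By Lemma EC.3, the average success probability is at most $1/4+o(1)$. Some value of $Y$ therefore gives the required distribution. ∎

*Proof of part b).* It suffices to treat $\kappa=Ad$. Put
$$\beta=\frac1{320A},\qquad n=J=\lfloor d/4\rfloor,\qquad q=\Big\lfloor\frac1{8\epsilon}\Big\rfloor,$$
so that $8\epsilon\le1/q\le16\epsilon$. If $q<\beta^{-2}$, then $\ln(1/\epsilon)$ is bounded in terms of $A$, and part a) proves the claim. So assume $q\ge\beta^{-2}$.

For each *cell* $(i,b,s)\in[n]\times[J]\times[q]$, draw $\theta_{ibs}$ independently and uniformly from $\{\beta,1-\beta\}$. Call the cell *light* if $\theta_{ibs}=\beta$. An observation chooses a cell uniformly, and a sign $\zeta$ that equals $+1$ with probability $\theta_{ibs}$. It is
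$$\tilde u=\big(\zeta e_i,\ e_b\otimes(1,s,s^2)\big)\in\mathbb R^{n+3J}\subseteq\mathbb R^d.$$
Choose $v_{w,i}$ so that, for an observation from cell $(i',b,s)$,
$$v_{w,i}^T\tilde u=\zeta\,\mathbb I(i'=i)-(s-w_b)^2.$$
Then
$$\operatorname{Viol}(v_{w,i})=\frac1{nJq}\sum_b\theta_{i,b,w_b},\qquad \operatorname{Viol}(\bar v_w)=\sum_i\operatorname{Viol}(v_{w,i}).$$
The quantity $q\operatorname{Viol}(\bar v_w)$ lies in $[0,1]$. Its mean over $w$ is the average of all the $\theta_{ibs}$, which is at least $1/4$ with probability $1-o(1)$. Since $1/(8q)\ge\epsilon$, (L1) follows.

Let $H=\ln q/(2\ln(1/\beta))$, so that $H\ge1$ and $\beta^H=q^{-1/2}$. For small enough $c_A$, the hypothesis implies $N\le\beta^2HnJq/6$. Except with probability $n2^{-\beta^2HJq}\le n2^{-J}=o(1)$, every row $i$ has at most $\beta^2HJq$ observations. Condition on such a sample. Call a cell *quiet* if it has at most $H$ observations. In each row, at most a fraction $\beta^2$ of the cells are not quiet.

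The $\theta_{ibs}$ remain independent given the sample. A cell with $m$ observations is light with conditional probability at least
$$\frac{\beta^m}{\beta^m+(1-\beta)^m},$$
and for a quiet cell this is at least $\beta^H=q^{-1/2}$. Using extra randomness, we can therefore *mark* the cells independently, each with conditional probability exactly $q^{-1/2}$, so that every marked quiet cell is light.

Let $w^i_b$ be a uniformly chosen $s$ for which $(i,b,s)$ is marked, or a uniform $s\in[q]$ if there is none. By symmetry and independence of the marks, $w^i$ is conditionally uniform on $[q]^J$.

The cell $(i,b,w^i_b)$ is light unless it is not quiet or its block has no mark. A block has no mark with probability at most $e^{-\sqrt q}\le\beta^2$. So the expected fraction of blocks whose chosen cell is not light is at most $2\beta^2$. By Markov's inequality, this fraction is at most $2\beta$ with conditional probability at least $1-\beta$.

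On that event, every $w$ within distance $\beta J$ of $w^i$ selects light cells in all but $3\beta J$ blocks. For large $d$ we have $d\le5n$, and so
$$\operatorname{Viol}(v_{w,i})\le\frac{4\beta}{nq}\le\frac{320\beta\epsilon}{d}=\frac\epsilon\kappa.$$
This proves (L2). Lemma EC.3 bounds the average success probability by $\beta+o(1)<1/2$, and some value of $\theta$ gives the required distribution. ∎
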